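\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Kb}{\overline{K}{}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\large\bf\boldmath Extracting the CKM Angle $\gamma$ from Untagged
$B_s\to K^{(*)}\Kb^{(*)}$ Decays\\[0.1cm]
in the Presence of Rescattering and Electroweak Penguins}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The known bounds on the CKM angle $\gamma$ from untagged $B_s\to K\Kb$ decays
depend on rescattering and electroweak penguin parameters. It is shown that
measured untagged rates can replace both. Isospin symmetry eliminates the
rescattering parameters exactly. For longitudinally polarized
$B_s\to K^*\Kb^*$ decays, the electroweak penguin is eliminated through
$B_s\to\phi\rho^0$, because the penguin-to-tree ratios of the two isovector
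amplitudes have a known product. This relation follows from $SU(3)$ symmetry
and the OZI rule, and receives no factorizable $SU(3)$-breaking correction. The
resulting bound is given in closed form and is proved to be optimal. If
isovector annihilation is negligible, the same relation allows untagged
$B_s\to K\Kb\pi$ Dalitz plots to determine both $\gamma$ and the strength of
the electroweak penguins, up to a twofold ambiguity. A tagged analysis, the
remaining uncertainties and new physics in $B_s$ mixing are also discussed.
\end{abstract}

\section{Introduction}

Tree-level decays fix the angle $\gamma$ of the unitarity triangle to about
$3^\circ$ \cite{lhcb-gamma}. An independent value from $\bar b\to\bar s$
penguin modes would test the Standard Model, provided hadronic effects are
under control. The width difference of the $B_s$ system makes such studies
possible without flavour tagging \cite{dunietz,fd}. In particular, Fleischer
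\cite{RF} wrote the untagged $B_s\to K^+K^-$ rate as
\begin{equation}\label{ab}
\Gamma[K^+K^-(t)]=\Gamma[K^0\Kb^0(0)]
\left(a\,e^{-\Gamma_Lt}+b\,e^{-\Gamma_Ht}\right)
\end{equation}
and derived the bound
\begin{equation}\label{old}
\frac{|1-\sqrt a|}{\sqrt b}\leq|\cot\gamma|\leq\frac{1+\sqrt a}{\sqrt b}\,.
\end{equation}
It holds if rescattering and electroweak penguins are neglected. In \cite{RF}
(see also \cite{BF}), these effects are described by two complex parameters,
which move the limit by $\pm8^\circ$ and $\pm11^\circ$ in the examples given
there. That paper also shows how the time evolution of $B_s\to K^0\Kb^0$
constrains the rescattering parameter.

Later work has used tagged data, either with isospin \cite{GR,AGN} or with
$U$-spin and $\bar b\to\bar d$ modes \cite{RF99,FJV}. The isospin relation
between the $B_s\to K\Kb$ observables is at present violated by about
$3\sigma$ if electroweak penguins are neglected \cite{AGN}, which makes their
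control an urgent matter. The result closest to ours is due to Gronau, Pirjol,
Soni and Zupan \cite{GPSZ}. Extending the Dalitz-plot method of \cite{CPS},
they isolated the $I=1$ amplitudes of $B_s\to K^*\Kb$ and $K\Kb^*$, thereby
removing all isoscalar contributions. Their constraint still contains a ratio
of hadronic matrix elements that describes the electroweak penguins. It has to
be imported from $B\to\rho\pi$, and was estimated to be $0.52\pm0.10\pm0.18$
and $0.70\pm0.21\pm0.41$ for the two channels.

In this paper, we eliminate this ratio as well as the rescattering parameters.
The ingredients have well-known precursors. $SU(3)$ relations between
electroweak penguin and tree amplitudes were found in \cite{NR,GPY}, and
Gronau \cite{gronau} noted that they can connect the penguin of one channel
with the tree of another. The connection between colour-suppressed electroweak
penguins and the ratio $a_2/a_1$ of colour factors is used in \cite{RF}. The
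modes $B_s\to\phi\pi^0$ and $\phi\rho^0$, which depend on the same ratio, have
been proposed as probes of $\gamma$ \cite{RF94} and of new physics \cite{HSV}.
The new step, to our knowledge, is to combine these modes with the isovector
$K^{(*)}\Kb^{*}$ amplitudes in a product from which this ratio and all
normalizations cancel. This gives an optimal bound with neither a rescattering
nor an electroweak penguin matrix element as input, and a determination of
$\gamma$ from untagged data. Several of the required observables have not been
measured, so we obtain methods and not a new value of $\gamma$.

The paper is organized as follows. Section~\ref{amp} introduces the amplitudes
and observables. Section~\ref{resc} generalizes (\ref{old}) to arbitrary
rescattering. In Section~\ref{ewp}, we derive the product relation and the
corresponding bound. The untagged determination is given in
Section~\ref{dalitz}, and a tagged analysis in Section~\ref{tag}.
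Sections~\ref{acc} and \ref{bsm} deal with the theoretical accuracy and with
new physics, and Section~\ref{concl} contains our conclusions.

\section{Decay Amplitudes and Observables}\label{amp}

\subsection{Decay Amplitudes}

We write $\lambda_p\equiv V_{pb}^*V_{ps}$, eliminate $\lambda_c$ by unitarity,
and choose phases such that $-\lambda_t>0$. The Standard Model
$B_s$ mixing phase then vanishes. The QCD penguin operators and the operators
containing charm quarks are isoscalars. Neglecting the small coefficients
$C_{7,8}$ until Section~\ref{acc}, the isovector part of the effective
Hamiltonian is \cite{GPY,GPSZ}
\begin{equation}
{\cal H}_1=\frac{G_F}{2\sqrt2}\left[\lambda_u\,(C_2O_a+C_1O_b)
-\frac32\,\lambda_t\,(C_9O_b+C_{10}O_a)\right],
\end{equation}
where $C_2\approx1.1$ and
\begin{equation}
O_a=(\bar bu)(\bar us)-(\bar bd)(\bar ds)\,,\qquad
O_b=(\bar bs)(\bar uu-\bar dd)
\end{equation}
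are products of colour-singlet $V-A$ currents. Let us define
\begin{equation}
{\cal T}=C_2O_a+C_1O_b\,,\qquad {\cal T}'=C_2O_b+C_1O_a\,,\qquad
\kappa\pm\kappa'=\frac{C_9\pm C_{10}}{C_2\pm C_1}\,.
\end{equation}
Then $C_9O_b+C_{10}O_a=\kappa{\cal T}'+\kappa'{\cal T}$, and hence
\begin{equation}\label{ham}
{\cal H}_1=\frac{G_F|\tilde\lambda|}{2\sqrt2}
\left(e^{i\gamma}{\cal T}-q_0\,{\cal T}'\right),\qquad
q_0=-\frac32\,\kappa\left|\frac{\lambda_t}{\tilde\lambda}\right|\approx0.64\,,
\end{equation}
with $|\tilde\lambda|e^{i\gamma}\equiv\lambda_u-\frac32\kappa'\lambda_t$. Here
we have used $\kappa\approx-1.12/129$ and $\kappa'/\kappa\approx0.014$
\cite{gronau}, as well as $|\lambda_u/\lambda_t|=0.0203$ \cite{AGN}. The
quantity $q_0$ is the parameter $\delta_{\rm EW}$ of \cite{NR}. The phase
defined in this way differs from the CKM angle by two calculable shifts,
$-\beta_s\approx-1^\circ$ and about $+0.5^\circ$ from $\kappa'$, which we do
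not display. We take $0^\circ<\gamma<180^\circ$.

Any decay amplitude, including its isoscalar part and all rescattering, has
the form $A_f=P_f+T_fe^{i\gamma}$ with complex $P_f$ and $T_f$. Relations
between electroweak penguins and trees based on isospin alone have been
proposed in \cite{london}. We do not use them, and treat the matrix elements
of $O_a$ and $O_b$ as independent unless $SU(3)$ is invoked.

\subsection{Observables}

For a CP-even final state, the $\overline{B}{}_s$ amplitude $\overline A_f$
follows from $A_f$ through $\gamma\to-\gamma$. We write
\begin{equation}\label{LH}
\begin{aligned}
A_f&=L_f+iH_f\,,&\qquad L_f&=P_f+T_f\cos\gamma\,,\\
\overline A_f&=L_f-iH_f\,,& H_f&=T_f\sin\gamma\,.
\end{aligned}
\end{equation}
Up to constant factors, $L_f$ and $H_f$ are the decay amplitudes of the light
and heavy mass eigenstates. After removing phase space and a common
normalization, the untagged rate is
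\begin{equation}
\Gamma[f(t)]=R_L^f\,e^{-\Gamma_Lt}+R_H^f\,e^{-\Gamma_Ht}\,,\qquad
R_L^f=|L_f|^2\,,\quad R_H^f=|H_f|^2\,.
\end{equation}
Longitudinally polarized pairs of vector mesons considered below are CP-even,
and only this polarization will be used. We introduce the abbreviations
\begin{equation}
z_f\equiv\frac{L_f}{H_f}\,,\qquad x\equiv\cot\gamma\,,\qquad
d\equiv\frac{q_0}{\sin\gamma}=q_0\sqrt{1+x^2}\,.
\end{equation}
The map $(P_f,T_f)\mapsto(L_f,H_f)$ is invertible for every $\gamma$, so that
an amplitude with unrestricted $P_f$ and $T_f$ can reproduce any pair
$(L_f,H_f)$. This familiar fact \cite{BS} will be used to prove optimality.

\section{Probing the CKM Angle \boldmath$\gamma$ in the Presence of
Rescattering}\label{resc}

Let $A_+$ and $A_0$ be the amplitudes of $B_s\to K^+K^-$ and
$B_s\to K^0\Kb^0$, with signs such that their isoscalar parts are equal. Their
difference is a matrix element of ${\cal H}_1$:
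\begin{equation}
X\equiv A_+-A_0=N_X\left(e^{i\gamma}-q\right),\qquad
z_X=\frac{L_+-L_0}{H_+-H_0}=\frac{\cos\gamma-q}{\sin\gamma}\,,
\end{equation}
where $q=q_0\langle{\cal T}'\rangle/\langle{\cal T}\rangle$ describes the
electroweak penguins. There are thus two isospin triangles, one for each mass
eigenstate, and the untagged rates give two sides of each.

A sum of complex numbers with fixed moduli $r_j$ and free phases takes every
modulus in the range
\begin{equation}\label{polygon}
\Big[\,\max\Big(0,\ 2\max_jr_j-\sum_jr_j\Big),\ \sum_jr_j\,\Big],
\end{equation}
and no other. Let $[L_{\min},L_{\max}]$ and $[H_{\min},H_{\max}]$ be the ranges
obtained in this way for $|L_X|$ and $|H_X|$, and put
\begin{equation}\label{Zdef}
Z_{\min}=L_{\min}/H_{\max}\,,\qquad Z_{\max}=L_{\max}/H_{\min}\,,
\end{equation}
with $Z_{\max}=\infty$ if $H_{\min}=0$. Then $Z_{\min}\le|z_X|\le Z_{\max}$.
With the normalization of (\ref{ab}), in which the $K^0\Kb^0$ observables
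satisfy $R_L+R_H=1$, this reads
\begin{equation}\label{bound1}
\frac{|\sqrt a-\sqrt{R_L}|}{\sqrt b+\sqrt{R_H}}\ \leq\
\frac{|\cos\gamma-q|}{\sin\gamma}\ \leq\
\frac{\sqrt a+\sqrt{R_L}}{|\sqrt b-\sqrt{R_H}|}\,.
\end{equation}
No rescattering parameter appears, and nothing has been expanded. For $R_H=q=0$
we recover (\ref{old}).

The bound cannot be improved. Indeed, let $z$ be any complex number with
$Z_{\min}\le|z|\le Z_{\max}$. By (\ref{polygon}), the phases of the $L_f$ and
$H_f$ can be chosen such that $|L_X/H_X|=|z|$. A common rotation of all $H_f$,
which no untagged rate detects, then gives $z_X=z$. For
$z=(\cos\gamma-q)/\sin\gamma$, we set $N_X=H_X/\sin\gamma$ and obtain the
isoscalar amplitude by inverting (\ref{LH}). All four rates are then
reproduced.

As an illustration, take the benchmark $(a,b)=(0.60,0.15)$ and
$R_H/R_L=0.025$ of \cite{RF}. Then $Z_{\min}=0.392$ and $Z_{\max}=7.62$. For
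$q=0$, the allowed region is exactly $7.5^\circ\le\gamma\le68.6^\circ$
together with its reflection about $90^\circ$.

The proof also shows that these rates cannot constrain $\gamma$ if $q$ is
free, since $q=\cos\gamma-z\sin\gamma$ is always a solution. A further
observable is needed.

\section{Eliminating the Electroweak Penguins}\label{ewp}

\subsection{A Product Relation}

We now turn to longitudinal vector mesons, and define
\begin{equation}\label{XY}
X=A(K^{*+}K^{*-})-A(K^{*0}\Kb^{*0})-A(\omega\rho^0)\,,\qquad
Y=\sqrt2\,A(\phi\rho^0)\,.
\end{equation}
Both are pure $I=1$ amplitudes. From (\ref{ham}), they can be written as
\begin{equation}\label{param}
X=N_X\left(e^{i\gamma}-q_0w_X\right),\qquad
Y=N_Y\left(w_Ye^{i\gamma}-q_0\right),
\end{equation}
where, suppressing the initial state,
\begin{equation}
w_X=\frac{\langle X|{\cal T}'\rangle}{\langle X|{\cal T}\rangle}\,,\qquad
w_Y=\frac{\langle Y|{\cal T}\rangle}{\langle Y|{\cal T}'\rangle}\,.
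\end{equation}
We shall show that $w_X=w_Y$.

Let $V_{ij}$ be the nonet matrix, with quark index $i$ and antiquark index
$j$. For ideal mixing, $V_{uu}-V_{dd}=\sqrt2\rho^0$,
$V_{uu}+V_{dd}=\sqrt2\omega$ and $V_{ss}=\phi$. Amplitudes are the
coefficients of the monomials in a quadratic form in $V$. For the operator
$(\bar bq_i)(\bar q_jq_k)$ acting on a $B_s$, the most general such form
allowed by $SU(3)$ is
\begin{align}\label{inv}
t_1V_{si}V_{jk}+t_2V_{sk}V_{ji}
&+\delta_{si}\left[e_1(VV)_{jk}+s_1V_{jk}\,{\rm Tr}\,V\right]\nonumber\\
&+\delta_{sk}\left[e_2(VV)_{ji}+s_2V_{ji}\,{\rm Tr}\,V\right]+\dots
\end{align}
The omitted terms contain $\delta_{ji}$ or $\delta_{jk}$. They vanish or
cancel between $u$ and $d$ in both $O_a$ and $O_b$. The coefficients $t_n$ and
$e_n$ describe emission and annihilation topologies, including all
rescattering.

With ${\cal K}\equiv K^{*+}K^{*-}-K^{*0}\Kb^{*0}$, we have
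$(VV)_{uu}-(VV)_{dd}={\cal K}+2\omega\rho^0$. Consequently,
\begin{align}
O_a:&\quad(t_1+e_2)\,{\cal K}+\sqrt2\,(t_2+s_2)\,\phi\rho^0
+2\,(e_2+s_2)\,\omega\rho^0\,,\\
O_b:&\quad(t_2+e_1)\,{\cal K}+\sqrt2\,(t_1+s_1)\,\phi\rho^0
+2\,(e_1+s_1)\,\omega\rho^0\,.
\end{align}
The $e_n$ cancel in the combinations (\ref{XY}), which is the reason for
including $\omega\rho^0$:
\begin{equation}
\begin{aligned}
\langle X|O_a\rangle&=2(t_1-s_2)\,,&\qquad\langle Y|O_a\rangle&=2(t_2+s_2)\,,\\
\langle X|O_b\rangle&=2(t_2-s_1)\,,&\langle Y|O_b\rangle&=2(t_1+s_1)\,.
\end{aligned}
\end{equation}
The $s_n$ are annihilation amplitudes in which, in addition, a singlet vector
meson is created from gluons alone. They are forbidden by the OZI rule, and we
set them to zero. Exchanging $X$ and $Y$ is then the same as exchanging $O_a$
and $O_b$, and therefore ${\cal T}$ and ${\cal T}'$. This gives $N_X=N_Y$ and
\begin{equation}\label{ww}
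w_X=w_Y\equiv w\,.
\end{equation}

The equality $N_X=N_Y$ is broken by decay constants and form factors, and we
shall not use it. The relation (\ref{ww}) is more robust. Introducing
$\zeta_X=\langle X|O_b\rangle/\langle X|O_a\rangle$ and
$\zeta_Y=\langle Y|O_a\rangle/\langle Y|O_b\rangle$, we have
$w_{X,Y}=(C_1+C_2\zeta_{X,Y})/(C_2+C_1\zeta_{X,Y})$, so that
\begin{equation}\label{Delta}
\Delta\equiv w_X-w_Y=
\frac{(C_2^2-C_1^2)\,(\zeta_X-\zeta_Y)}
{(C_2+C_1\zeta_X)(C_2+C_1\zeta_Y)}\,.
\end{equation}
In factorization, $\zeta_X=\zeta_Y=1/N_c$ for arbitrary quark masses. Apart
from OZI violation, a non-zero $\Delta$ therefore requires an effect that is
at once non-factorizable, colour-suppressed and $SU(3)$-breaking.

From (\ref{param}) and (\ref{ww}), we obtain $z_X=x-dw$ and $z_Y=x-d/w$.
Eliminating $w$ yields our central relation,
\begin{equation}\label{master}
\boxed{\ (\cot\gamma-z_X)\,(\cot\gamma-z_Y)=\frac{q_0^2}{\sin^2\gamma}\ }
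\end{equation}
It states that the electroweak-penguin-to-tree ratios of $X$ and $Y$, which
are $q_0w$ and $q_0/w$, have the product $q_0^2$. It contains no hadronic
parameter. The limits $w\to0,\infty$ are understood by continuity.

The same algebra relates $K\Kb$ to $\pi^0\eta^{(\prime)}$. We do not pursue
this case, since the anomaly makes it unsafe to drop the $s_n$ for
pseudoscalars.

\subsection{The Optimal Bound from Untagged Rates}

The untagged rates of the three modes in $X$ give $Z_{\min}$ and $Z_{\max}$
through (\ref{polygon}) and (\ref{Zdef}). If only an upper limit on
$B_s\to\omega\rho^0$ is available, one takes the union of the ranges that it
allows. From $B_s\to\phi\rho^0$ we need only
\begin{equation}
J\equiv|z_Y|=\sqrt{R_L^{\phi\rho}/R_H^{\phi\rho}}\,,
\end{equation}
which is fixed by its effective lifetime. We assume $0<J<\infty$.

Writing $z_Y=Je^{i\theta}$, the relation (\ref{master}) gives
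$z_X=x-d^2/(x-z_Y)$, and hence
\begin{equation}\label{mono}
|z_X|^2=\frac{(x^2-d^2)^2+x^2J^2-2x(x^2-d^2)J\cos\theta}
{x^2+J^2-2xJ\cos\theta}\,.
\end{equation}
This is a ratio of linear functions of $\cos\theta$, whose denominator is
positive for $|\cos\theta|<1$. It is therefore monotonic in $\cos\theta$, and
$|z_X|$ sweeps out exactly the interval between
\begin{equation}
Z_1=\left|x-\frac{q_0^2(1+x^2)}{x-J}\right|\qquad\mbox{and}\qquad
Z_2=\left|x-\frac{q_0^2(1+x^2)}{x+J}\right|.
\end{equation}
This interval must meet $[Z_{\min},Z_{\max}]$, so that $\gamma$ has to satisfy
\begin{equation}\label{bound2}
\boxed{\ \max(Z_1,Z_2)\geq Z_{\min}\qquad\mbox{and}\qquad
\min(Z_1,Z_2)\leq Z_{\max}\ }
\end{equation}

These conditions are also sufficient. If they hold, we choose $\theta$ such
that (\ref{mono}) gives a value of $|z_X|$ in $[Z_{\min},Z_{\max}]$. As in
Section~\ref{resc}, the phases of the three modes in $X$ can be chosen to
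reproduce this complex $z_X$. The values
\begin{equation}
w=\frac{d}{x-Je^{i\theta}}\,,\qquad N_X=\frac{H_X}{\sin\gamma}\,,\qquad
N_Y=\frac{H_Y}{w\sin\gamma}
\end{equation}
then reproduce $X$ and $Y$. The isoscalar $K^*\Kb^*$ amplitude is
unrestricted. So is the $\omega\rho^0$ amplitude, because $e_1$ and $e_2$ are
free and $C_1^2\neq C_2^2$. Both are obtained by inverting (\ref{LH}). Hence
(\ref{bound2}) is the strongest constraint that follows from the eight
untagged observables and (\ref{ww}), with $N_Y/N_X$ left free.

Every boundary of the allowed region solves one of the quadratic equations
$(x\pm Z)(x\pm J)=q_0^2(1+x^2)$, with independent signs and $Z=Z_{\min}$ or
$Z_{\max}$. The excluded range around $90^\circ$ is particularly simple. The
conditions (\ref{bound2}) are even in $x$. For $0\le x<J$, we have
\begin{equation}
\max(Z_1,Z_2)=x+\frac{q_0^2(1+x^2)}{J-x}\,,
\end{equation}
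which increases strictly from $q_0^2/J$ to infinity. If $Z_{\min}J>q_0^2$, it
reaches $Z_{\min}$ at exactly one point, and we obtain
\begin{equation}\label{bound3}
|\cot\gamma|\ \geq\ \frac{2\,(Z_{\min}J-q_0^2)}
{Z_{\min}+J+\sqrt{(Z_{\min}-J)^2+4q_0^2\,(1+Z_{\min}J-q_0^2)}}\,.
\end{equation}
Equality is allowed by (\ref{bound2}), so this limit is attained. For
$J\to\infty$, the right-hand side tends to $Z_{\min}$. If $R_H^0$ and the
$\omega\rho^0$ rate vanish as well, we are back at the lower bound in
(\ref{old}).

For the benchmark $Z_{\min}=0.392$ and $J=3$, which corresponds to a
heavy-eigenstate fraction of $10\%$ in $\phi\rho^0$, (\ref{bound3}) gives
$|\cot\gamma|\geq0.236$. The range $76.7^\circ<\gamma<103.3^\circ$ is then
excluded without any assumption on the size or phase of $w$ or of the
rescattering.

\section{Going Beyond the Bounds with Untagged \boldmath$B_s\to K\Kb\pi$
Decays}\label{dalitz}

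The bounds above are inequalities because relative phases are unknown. In
three-body decays, all but one of them can be measured, and the product
relation supplies the last one.

Let us first extend (\ref{ww}) to a pseudoscalar and a vector meson, with $P$
denoting the pseudoscalar matrix. The emission terms in which the spectator
enters the vector meson are $t_1V_{si}P_{jk}+t_2V_{sk}P_{ji}$. The other
emission terms feed only $K^*\Kb$ and $\eta^{(\prime)}\rho^0$, and terms with
${\rm Tr}\,P$ feed only $\eta^{(\prime)}$ modes. Terms with ${\rm Tr}\,V$ are
again dropped by the OZI rule. Each annihilation term becomes
$e\,(PV)+e'\,(VP)$. It contributes $e$ to $K^+K^{*-}$, $-e$ to $K^0\Kb^{*0}$,
$e+e'$ to $\omega\pi^0$, and $\pm(e-e')$ to $\pi^\pm\rho^\mp$. The combinations
\begin{align}
X&=A(K^+K^{*-})-A(K^0\Kb^{*0})-E\,,\qquad Y=\sqrt2\,A(\phi\pi^0)\,,\\
E&=A(\omega\pi^0)+\tfrac12\left[A(\pi^+\rho^-)-A(\pi^-\rho^+)\right]
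\end{align}
therefore have the matrix elements $(2t_1,2t_2)$ and $(2t_2,2t_1)$ for
$(O_a,O_b)$. Thus (\ref{param}), (\ref{ww}) and (\ref{master}) hold again,
where now
\begin{equation}\label{zXbar}
z_X=i\,\frac{X+\overline X}{X-\overline X}\,,\qquad
z_Y=i\,\frac{Y+\overline Y}{Y-\overline Y}\,,
\end{equation}
and the bar denotes $\gamma\to-\gamma$.

In this section we make two further assumptions. First, we neglect the pure
annihilation amplitude $E$; its effect is bounded in Section~\ref{acc}.
Second, we take $N_Y/N_X$ to be real, but otherwise arbitrary. This is true in
the $SU(3)$ limit and remains true under factorizable $SU(3)$ breaking.

At each point of a Dalitz plot, the untagged rate is a sum of two
exponentials, whose coefficients are the squared amplitudes of the two mass
eigenstates. An isobar analysis of $K^+K^-\pi^0$ gives the relative amplitudes
of $K^{*+}K^-$, $K^{*-}K^+$ and $\phi\pi^0$ for each eigenstate. The plots
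$K_SK^\pm\pi^\mp$ relate $K^{*0}\Kb^0$ and $\Kb^{*0}K^0$ to the charged $K^*$
modes. As in \cite{CPS,GPSZ}, we assume that these relative phases can be
measured, if necessary through other resonant or non-resonant components. All
five amplitudes are then known up to one phase for each mass eigenstate. The
difference $\chi$ of these two phases is invisible in an untagged sample.

Let $f_1=K^+K^{*-}-K^0\Kb^{*0}$, let $f_2$ be its CP conjugate, and let
$f_3=\sqrt2\,\phi\pi^0$, which is CP-even. The measured amplitudes $\ell_j$
and $h_j$ of the light and heavy states are normalized such that $B_s$ and
$\overline B{}_s$ decay to $f_j$ with amplitudes $\ell_j\pm e^{i\chi}h_j$.
Since $\overline X$ is the amplitude of $\overline B{}_s\to f_2$, we have
\begin{equation}\label{rec}
\begin{aligned}
X&=\ell_1+e^{i\chi}h_1\,,&\qquad Y&=\ell_3+e^{i\chi}h_3\,,\\
\overline X&=\ell_2-e^{i\chi}h_2\,,&\overline Y&=\ell_3-e^{i\chi}h_3\,.
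\end{aligned}
\end{equation}
On the other hand, (\ref{param}) implies
\begin{equation}\label{interf}
XY^*-\overline X\,\overline Y^*
=-2i\,q_0\sin\gamma\;N_XN_Y^*\left(1-w_Xw_Y^*\right).
\end{equation}
For $w_X=w_Y$ and real $N_Y/N_X$, this is purely imaginary, whatever the
values of $\gamma$ and $q_0$. Inserting (\ref{rec}), the vanishing of the real
part becomes $D+\re(We^{i\chi})=0$, with the observables
\begin{align}
D&=\re\!\left[(\ell_1-\ell_2)\,\ell_3^*+(h_1-h_2)\,h_3^*\right],\\
W&=(h_1+h_2)\,\ell_3^*+(\ell_1+\ell_2)^*\,h_3\,.
\end{align}
For $W\neq0$, there are at most two solutions:
\begin{equation}\label{chi}
\chi=-\arg W\pm\arccos\left(-D/|W|\right).
\end{equation}
The quantity $W$ is not colour-suppressed. For $w\to0$, it satisfies
$|W|\to q_0\sin\gamma\,|N_Y|\,|N_X+N_X'|$, where $N_X'$ is the coefficient of
$e^{i\gamma}$ in the amplitude of $B_s\to f_2$.

For each solution, (\ref{rec}) and (\ref{zXbar}) give the complex numbers
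$z_X$ and $z_Y$. The imaginary part of (\ref{master}) is linear in
$\cot\gamma$, and the real part then gives $q_0^2$:
\begin{equation}\label{det}
\boxed{\ \cot\gamma=\frac{\im(z_Xz_Y)}{\im(z_X+z_Y)}\,,\qquad
q_0^2=\sin^2\!\gamma\,(\cot\gamma-z_X)(\cot\gamma-z_Y)\ }
\end{equation}
Untagged data therefore determine $\gamma$ and $q_0$, up to the twofold
ambiguity in (\ref{chi}), whenever the denominator is non-zero. Neither the
size of a tree amplitude, nor a rescattering parameter, nor the value of an
electroweak Wilson coefficient enters (\ref{det}).

At the physical solution, $\im(z_X+z_Y)=d\,(|w|^{-2}-1)\,\im w$, which vanishes
only for real $w$ or $|w|=1$. Near these cases one should use the known $q_0$.
Then $\cot\gamma$ is a real root of
\begin{equation}\label{quad}
(1-q_0^2)\,x^2-(z_X+z_Y)\,x+z_Xz_Y-q_0^2=0\,,
\end{equation}
and the reality of the root tests the assumptions.

\section{A Brief Look at a Tagged Analysis}\label{tag}

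With tagging, no Dalitz phases are needed, and annihilation can be retained.
In the conventions of \cite{RF}, the CP asymmetries of a CP-even mode give
\begin{equation}
z_f=\frac{{\cal A}_{\rm CP}^{\rm mix}+i{\cal A}_{\rm CP}^{\rm dir}}
{1+{\cal A}_{\Delta\Gamma}}\,,
\end{equation}
so that $(L_f,H_f)$ is known up to one phase per mode. Multiplied by $-H_X$,
the relation (\ref{master}) becomes
\begin{equation}
(x-z_Y)(L_X-xH_X)+q_0^2(1+x^2)H_X=0\,,
\end{equation}
which is linear in the three amplitudes of (\ref{XY}). The moduli of the three
terms,
\begin{equation}
m_f(x)=\left|(x-z_Y)(L_f-xH_f)+q_0^2(1+x^2)H_f\right|,
\end{equation}
are observable functions of $x$. The unknown phases can be chosen to make the
sum vanish if and only if
\begin{equation}
|m_+-m_0|\leq m_{\omega\rho}\leq m_++m_0\,,
\end{equation}
where $+$ and $0$ label the charged and neutral $K^*\Kb^*$ modes.

If the $\omega\rho^0$ amplitude is negligible, this reduces to $m_+^2=m_0^2$.
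It is a polynomial equation in $x$ with leading term
$(1-q_0^2)^2(R_H^+-R_H^0)\,x^4$. For $R_H^+\neq R_H^0$, it determines $\gamma$
up to at most four solutions. For $q_0\to0$, it becomes the tagged construction
of \cite{RF}, whose accuracy was limited by the electroweak penguins that are
now included.

\section{Impact of \boldmath$SU(3)$ Breaking and Other Corrections}\label{acc}

The form (\ref{param}) remains valid in general if $w_X$ and $w_Y$ are defined
through the coefficients of the two weak phases. Every correction to
(\ref{master}) is then contained in $\Delta=w_X-w_Y$, which replaces $z_X$ by
$z_X-d\Delta$.

Suppose that $|\Delta|\le\varepsilon$. A point lies within a distance
$d\varepsilon$ of the annulus $Z_{\min}\le|z|\le Z_{\max}$ precisely when its
modulus lies in the correspondingly widened interval. The bound (\ref{bound2})
thus remains valid and optimal after the replacements
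\begin{equation}
Z_{\min}\to Z_{\min}-d\varepsilon\,,\qquad Z_{\max}\to Z_{\max}+d\varepsilon\,.
\end{equation}
For $\varepsilon=0.05$, the limit of $76.7^\circ$ in our example moves to
$78.3^\circ$.

For given $z_X$ and $z_Y$, linearizing (\ref{quad}) and (\ref{det}) gives,
respectively,
\begin{equation}\label{shift}
\delta\gamma=q_0\sin\gamma\;\re\frac{\Delta}{1-2q_0w\cos\gamma+w^2}\,,\qquad
\delta\gamma=q_0\sin\gamma\;\frac{\im(\Delta/w)}{\im(w+1/w)}\,,
\end{equation}
where in the first case the real part of the root is used. For
$\gamma=65^\circ$ and $w=0.2$, the first expression is
$36^\circ\times\re\Delta$. In the Dalitz analysis, $\Delta$ and a phase of
$N_Y/N_X$ also shift $\chi$; this is described exactly by the real part of
(\ref{interf}).

If $E$ is not subtracted from $X$, it produces a shift obeying
$-q_0N_X\Delta=L_E-(x-dw)H_E$. The Cauchy--Schwarz inequality gives
\begin{equation}
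|\Delta|\leq\frac{\sqrt{1+|x-dw|^2}}{q_0|N_X|}\,
\sqrt{\tfrac12\left(|E|^2+|\overline E|^2\right)}\,,
\end{equation}
where the last factor is bounded by the $B_s\to\omega\pi^0$ and
$B_s\to\rho^\pm\pi^\mp$ rates.

The size of $\Delta$ itself is not something we can prove, and the following
numbers are estimates. Without the product relation, the whole of $w_X$ is an
input, and its error $\delta w$ gives
$\delta\gamma\approx q_0\sin\gamma\,\delta w\approx33^\circ\times\delta w$. The
ratios $r$ of \cite{GPSZ} quoted in the introduction are related to ours by
$w=(1-r)/(1+r)$. They correspond to $\delta w\approx0.18$ and $0.32$, that is,
to about $6^\circ$ and $10^\circ$. The calculation of the colour-suppressed
$B\to\pi\pi$ amplitude at next-to-next-to-leading order \cite{BHL} has a
comparable uncertainty of $0.1$--$0.2$. In our approach, only the
$SU(3)$-breaking part of the non-factorizable term survives, as shown by
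(\ref{Delta}). A $25\%$ breaking of a term of size $0.2$ gives
$|\Delta|\approx0.05$, or about $2^\circ$.

Two further effects are shared with the earlier isospin methods. The operators
$Q_{7,8}$ and photon-penguin contractions are known to spoil the relation
between colour-suppressed electroweak penguins and trees in relative terms
\cite{BJ}. Here only the absolute shift of $w_X$ matters, whose natural size is
$|C_8/C_9|\approx0.05$. The factorizable $Q_8$ term is absent when the emitted
meson is a vector. Transverse polarizations must be avoided, since they receive
enhanced photon-pole contributions \cite{BRY}.

The second effect is isospin breaking. A relative violation $\eta$ in the QCD
penguin gives $|\Delta|\approx\eta\,|P/T|/q_0$. For $K\Kb$, where
$|P/T|\approx8$ \cite{AGN}, this is $0.13$ for $\eta=1\%$, and it is also
enhanced for $K\Kb^*$. The longitudinal $K^*\Kb^*$ modes are more favourable.
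The measured fraction $f_L=0.159\pm0.010\pm0.007$ in $B_s\to K^{*0}\Kb^{*0}$
\cite{lhcb-KK} implies a longitudinal penguin branching ratio of about
$1.5\times10^{-6}$. The tree contribution should be about $|V_{us}/V_{ud}|^2$
times the $B_d\to\rho^+\rho^-$ branching ratio, which is of the same size.
Hence we expect $|P/T|\approx1$, and an effect on $\Delta$ below $0.02$.

\section{Physics Beyond the Standard Model}\label{bsm}

Suppose that $B_s$ mixing acquires a new phase $2\varphi$, measured for
instance in $B_s\to J/\psi\,\phi$. The observed amplitudes are then
$e^{i\varphi}A$ and $e^{-i\varphi}\overline A$, which rotates each pair $(L,H)$
by the angle $\varphi$. The middle term of (\ref{bound1}) becomes
\begin{equation}
\left|\frac{\cos(\gamma+\varphi)-q\cos\varphi}
{\sin(\gamma+\varphi)-q\sin\varphi}\right|.
\end{equation}
The observed $z_X$ is still a fractional linear function of the observed $z_Y$
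with real coefficients. The monotonicity argument of Section~\ref{ewp} is
therefore unchanged, and (\ref{bound2}) holds with $Z_{1,2}$ equal to the moduli
of this function at $z_Y=\pm J$. The combination (\ref{interf}) does not depend
on $\varphi$, and neither does (\ref{chi}). One simply undoes the rotation
before using (\ref{det}).

New physics that rescales the left-handed electroweak penguins without a new
phase changes only $q_0$. It does not bias the value of $\gamma$ in
(\ref{det}), and would show up as a deviation of the extracted $q_0$ from
$0.64$.

\section{Conclusions}\label{concl}

We have shown that the two effects limiting the untagged $B_s\to K\Kb$ bound
on $\gamma$ can be traded for observables. Rescattering is removed by isospin
alone, giving the optimal bound (\ref{bound1}). For the vector modes, the
electroweak penguin is removed by the product relation (\ref{master}), at the
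price of one effective lifetime, that of $B_s\to\phi\rho^0$. The resulting bound
(\ref{bound2}) is again optimal. It relies on $SU(3)$ symmetry and the OZI rule,
but is free of factorizable $SU(3)$ breaking.

The same relation leads to determinations of $\gamma$ from tagged two-body
decays and from untagged Dalitz plots. In the latter case, it fixes the phase
that an untagged sample cannot see, and turns the electroweak penguin from an
input, as in \cite{GPSZ}, into an output.

The experimental requirements are severe. The $B_s\to\phi\rho^0$ branching
ratio is only about $3\times10^{-7}$ \cite{lhcb-phirho}, and $n$ untagged
events determine a heavy-eigenstate fraction to roughly
$(\Gamma_s/|\Delta\Gamma_s|)/\sqrt n\approx8/\sqrt n$. The tagged analysis may
therefore become feasible first. We have not performed a feasibility study.
Tree decays and the $\bar b\to\bar d$ Dalitz method of \cite{CPS} remain
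theoretically cleaner ways to measure $\gamma$. The strategies presented here
complement them by probing $\gamma$ in $\bar b\to\bar s$ transitions, with the
electroweak penguins fixed by the same data.

\begin{thebibliography}{99}
\bibitem{lhcb-gamma} LHCb Collaboration, LHCb-CONF-2024-004.
\bibitem{dunietz} I. Dunietz, Phys. Rev. D 52 (1995) 3048.
\bibitem{fd} R. Fleischer and I. Dunietz, Phys. Rev. D 55 (1997) 259.
\bibitem{RF} R. Fleischer, Phys. Rev. D 58 (1998) 093001, hep-ph/9710331.
\bibitem{BF} A.J. Buras and R. Fleischer, hep-ph/9810260.
\bibitem{GR} M. Gronau and J.L. Rosner, hep-ph/0203158.
\bibitem{AGN} Y. Amhis, Y. Grossman and Y. Nir, arXiv:2212.03874.
\bibitem{RF99} R. Fleischer, Phys. Lett. B 459 (1999) 306.
\bibitem{FJV} R. Fleischer, R. Jaarsma and K.K. Vos, arXiv:2211.08346.
\bibitem{GPSZ} M. Gronau, D. Pirjol, A. Soni and J. Zupan, hep-ph/0608243.
\bibitem{CPS} M. Ciuchini, M. Pierini and L. Silvestrini, hep-ph/0601233 and
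hep-ph/0602207.
\bibitem{NR} M. Neubert and J.L. Rosner, Phys. Lett. B 441 (1998) 403.
\bibitem{GPY} M. Gronau, D. Pirjol and T.-M. Yan, hep-ph/9810482.
\bibitem{gronau} M. Gronau, hep-ph/9911429.
\bibitem{RF94} R. Fleischer, Phys. Lett. B 332 (1994) 419; hep-ph/9509204.
\bibitem{HSV} L. Hofer, D. Scherer and L. Vernazza, arXiv:1011.6319.
\bibitem{london} B. Bhattacharya, M. Bouchard, A. Jean, D. London and I. Ray,
arXiv:2510.13969.
\bibitem{BS} F.J. Botella and J.P. Silva, Phys. Rev. D 71 (2005) 094008.
\bibitem{BHL} M. Beneke, T. Huber and X.-Q. Li, Nucl. Phys. B 832 (2010) 109.
\bibitem{BJ} M. Beneke and S. J\"ager, hep-ph/0610322.
\bibitem{BRY} M. Beneke, J. Rohrer and D. Yang, Phys. Rev. Lett. 96 (2006)
141801.
\bibitem{lhcb-KK} LHCb Collaboration, Phys. Rev. D 113 (2026) 092002,
arXiv:2512.05102.
\bibitem{lhcb-phirho} LHCb Collaboration, Phys. Rev. D 95 (2017) 012006.
\end{thebibliography}

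\end{document}
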